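\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Result}
\newenvironment{Proof}{\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Stability in Diffusion Coefficient Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_a\in H^1_0(D)$ solve $-\dv(a\nabla u_a)=f$ on a Lipschitz domain $D$, where $0<\lambda\le a\le\Lambda$ and $f\ge c_f>0$. Bonito, Cohen, DeVore, Petrova and Welper proved that
$$
\|a-b\|_{L_2(D)}\le C\|u_a-u_b\|_{H^1_0(D)}^{1/6}
$$
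for $a,b$ in a bounded subset of $H^1(D)$, and extended this estimate to $H^s(D)$ for certain $s<1$. We give a short proof based on one truncated test function. It uses neither Green's functions nor the boundedness of $u_a$. Combined with a trace inequality, the same argument triples the exponents in both results. The resulting exponent $1/2$ for $H^1(D)$ is best possible.
\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $D\subset\R^d$, $d\ge2$, two numbers $0<\lambda<\Lambda$, and the class of diffusion coefficients
$$
\cA:=\{a\in L_\infty(D):\ \lambda\le a\le\Lambda\}.
$$
The right side is a fixed function $f\in L_2(D)$ with $f\ge c_f>0$. For $a\in\cA$, let $u_a\in H^1_0(D)$ be the solution of
\begin{equation}\label{weak}
\int_D a\nabla u_a\cdot\nabla v=\int_D fv,\qquad v\in H^1_0(D).
\end{equation}
We write $\|\cdot\|$ for the $L_2(D)$ norm and set $\|v\|_{H^1_0(D)}:=\|\nabla v\|$.

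Our subject is the stable recovery of $a$ from $u_a$. The main theorem of Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW} has two parts, both for $f\in L_\infty(D)$. The first \cite[Corollary 3.8]{BCDPW} is the estimate
\begin{equation}\label{old1}
\|a-b\|\le C\,(1+\|\nabla a\|+\|\nabla b\|)^{1/2}\,\|u_a-u_b\|_{H^1_0(D)}^{1/6},\qquad a,b\in\cA\cap H^1(D).
\end{equation}
The second \cite[Theorem 4.3]{BCDPW} concerns $a,b\in\cA\cap H^s(D)$ with $1/2<s\le1$. If $\nabla u_a$ and $\nabla u_b$ have norm at most $M$ in $L_{2/(1-\theta)}(D)$ for some $\frac{1-s}{s}<\theta\le1$, then
\begin{equation}\label{old2}
\|a-b\|\le C\,\big(1+N_s^{\frac1{3s}}\big)^{1/2}\,\|u_a-u_b\|_{H^1_0(D)}^{\frac16-\frac{1-s}{6s\theta}},\qquad N_s:=\|a\|_{H^s(D)}+\|b\|_{H^s(D)}.
\end{equation}

The proof in \cite{BCDPW} uses the test function $qu_a$, where $q:=(a-b)/a$, to bound
\begin{equation}\label{weight}
\int_D q^2\big(fu_a+a|\nabla u_a|^2\big).
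\end{equation}
This quantity appears earlier in the work of Ito and Kunisch \cite{IK}, see the discussion in \cite{BN}. Two results from the regularity theory for measurable coefficients enter the argument. The bound $\|u_a\|_{L_\infty(D)}\le C\|f\|_{L_\infty(D)}$ controls the test function. The Gr\"uter--Widman lower bound for the Green's function \cite{GW}, adapted separately to $d=2$, gives $u_a(x)\ge c\dist(x,\partial D)^2$, which allows the weight in \eqref{weight} to be removed.

Later work follows the same plan of a weighted estimate and a pointwise lower bound for the weight, see \cite{JZ} and the survey \cite{CJQZ}. For smoother data, the lower bound can be had without Green's functions, and the exponent is then $1/2$. This is done in \cite[Corollary 3.4]{BCDPW} by Schauder estimates and the Hopf lemma. For a related subdiffusion problem, Huo, Jin and Zhou \cite{HJZ} use barriers and $W^{2,p}$ estimates, assuming that $D$ is $C^{1,1}$ and that one coefficient is Lipschitz. Another approach uses exponentials of $u_a$ as multipliers, see \cite{IK,NGW}. In the form given in \cite{NGW}, it requires smooth coefficients that agree on $\partial D$, and it measures $u_a-u_b$ in $H^2(D)$.

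In this paper, we replace the factor $u_a$ in the test function by
\begin{equation}\label{psi}
\psi:=\min\{u_a+\rho\dist(\cdot,\partial D),\ \rho^2\},\qquad\rho>0.
\end{equation}
Because $u_a\ge0$, this function is bounded and equals $\rho^2$ outside a boundary strip of width $\rho$. It thus has, by construction, the two properties for which regularity theory was needed. Adding the distance function costs only an error supported in the strip. This gives a proof of \eqref{old1} in about a page, and with little more work the following stronger result.

\begin{theorem}\label{main}
Let $a,b\in\cA$.

\noindent{\rm(i)} If $a,b\in H^1(D)$, then
\begin{equation}\label{new1}
\|a-b\|\le C\,(1+\|\nabla a\|+\|\nabla b\|)^{1/2}\,\|u_a-u_b\|_{H^1_0(D)}^{1/2},
\end{equation}
where $C$ depends only on $D,\lambda,\Lambda,c_f$.

\noindent{\rm(ii)} If $a,b\in H^s(D)$ with $1/2<s\le1$, and $\|\nabla u_a\|_{L_{2/(1-\theta)}(D)}\le M$ for some $\frac{1-s}{s}<\theta\le1$, then
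\begin{equation}\label{new2}
\|a-b\|\le C\,\big(1+N_s^{1/s}\big)^{1/2}\,\|u_a-u_b\|_{H^1_0(D)}^{\frac12-\frac{1-s}{2s\theta}},
\end{equation}
where $C$ depends only on $D,\lambda,\Lambda,c_f,M$.
\end{theorem}

The trivial bound
\begin{equation}\label{trivial}
\|a-b\|\le\Lambda|D|^{1/2},\qquad a,b\in\cA,
\end{equation}
gives $\|a-b\|\le C\|a-b\|^{1/3}$. Hence \eqref{old1} and \eqref{old2}, including their dependence on the norms of $a$ and $b$, follow from \eqref{new1} and \eqref{new2} by taking cube roots.

Several of our steps come from \cite{BCDPW}: the use of the ratio $q$, the case $\psi=u_a$ of the identity \eqref{identity} below, the separation of a boundary strip, and the passage from $H^1$ to $H^s$ by smoothing. Our derivation of the identity is the same as in \cite{HJZ}, and truncating test functions is a classical device, see \cite[Chapter 8]{GT}. To our knowledge, the choice \eqref{psi} is new, as are the exponents of Theorem \ref{main} under these hypotheses.

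Section \ref{s:first} contains the whole proof of \eqref{old1}. In \S\ref{s:improve}, we prove part (i) of Theorem \ref{main} and show that its exponent cannot be raised. Part (ii) and its consequences are in \S\ref{s:finer}. We do not determine the best exponent for $s<1$, nor whether $a\mapsto u_a$ is injective on all of $\cA$. Both questions are raised in \cite{BCDPW}.

\section{First estimates}\label{s:first}

Unless stated otherwise, $C$ denotes a constant depending only on $D,\lambda,\Lambda,c_f$, and $C_D$ a constant depending only on $D$. We set
$$
r(x):=\dist(x,\partial D),\qquad S_\rho:=\{x\in D:\ r(x)<\rho\},\qquad K:=c_f+\Lambda/2.
$$
We use three elementary facts about Sobolev functions. First, $r\in H^1_0(D)$ and $|\nabla r|\le1$. Second, if $v\in H^1_0(D)$ and $k\ge0$, then $\min\{v,k\}\in H^1_0(D)$, with gradient $\chi_{\{v<k\}}\nabla v$. Third, the product of a bounded function in $H^1(D)$ and a bounded function in $H^1_0(D)$ lies in $H^1_0(D)$ and obeys the product rule.

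\begin{lemma}\label{l:psi}
Let $a\in\cA$ and $\rho>0$. The function $\psi=\min\{u_a+\rho r,\rho^2\}\in H^1_0(D)$ satisfies $0\le\psi\le\rho^2$ and
\begin{equation}\label{pointwise}
f\psi+a\nabla u_a\cdot\nabla\psi\ \ge\ c_f\rho^2+\frac\lambda2|\nabla\psi|^2-K\rho^2\chi_{S_\rho}\qquad\text{a.e. on }D.
\end{equation}
\end{lemma}

\begin{Proof}
Taking $v=\min\{u_a,0\}$ in \eqref{weak} gives $\lambda\|\nabla v\|^2\le\int_Dfv\le0$. Thus $u_a\ge0$, and so $\psi\ge0$.

Where $u_a+\rho r\ge\rho^2$, we have $\psi=\rho^2$ and $\nabla\psi=0$, and \eqref{pointwise} follows from $f\ge c_f$.

Where $u_a+\rho r<\rho^2$, we have $r<\rho$, so the right side of \eqref{pointwise} equals $\frac\lambda2|\nabla\psi|^2-\frac\Lambda2\rho^2$. On this set $|\nabla\psi-\nabla u_a|\le\rho$, and squaring gives $2\nabla u_a\cdot\nabla\psi\ge|\nabla\psi|^2-\rho^2$. It remains to multiply by $a/2$ and add $f\psi\ge0$.
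\end{Proof}

For a fixed $a\in\cA$, we define a seminorm on $L_\infty(D)$ by
$$
\eta(q):=\|\dv(qa\nabla u_a)\|_{H^{-1}(D)}=\sup\Big\{\int_Dqa\nabla u_a\cdot\nabla v:\ v\in H^1_0(D),\ \|\nabla v\|\le1\Big\}.
$$

\begin{theorem}\label{t:basic}
For all $a\in\cA$, $q\in H^1(D)\cap L_\infty(D)$ and $\rho>0$,
\begin{equation}\label{basic}
c_f\|q\|^2\le K\int_{S_\rho}q^2+2\eta(q)\|\nabla q\|+\frac{2\eta(q)^2}{\lambda\rho^2}.
\end{equation}
\end{theorem}

\begin{Proof}
We take $v=q^2\psi$ in \eqref{weak}. Since $\nabla(q^2\psi)+q^2\nabla\psi=2q\nabla(q\psi)$, we obtain
\begin{equation}\label{identity}
\int_Dq^2\big(f\psi+a\nabla u_a\cdot\nabla\psi\big)=2\int_Dqa\nabla u_a\cdot\nabla(q\psi).
\end{equation}
By \eqref{pointwise}, the left side is at least
$$
c_f\rho^2\|q\|^2+\frac\lambda2\|q\nabla\psi\|^2-K\rho^2\int_{S_\rho}q^2.
$$
Since $q\psi\in H^1_0(D)$ and $0\le\psi\le\rho^2$, the right side is at most
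$$
2\eta(q)\big(\rho^2\|\nabla q\|+\|q\nabla\psi\|\big)\le2\rho^2\eta(q)\|\nabla q\|+\frac\lambda2\|q\nabla\psi\|^2+\frac2\lambda\eta(q)^2.
$$
The terms containing $\nabla\psi$ cancel, and division by $\rho^2$ gives \eqref{basic}.
\end{Proof}

To apply this theorem to a pair $a,b\in\cA$, let $q:=1-b/a$ and $\e:=\|u_a-u_b\|_{H^1_0(D)}$. The equations \eqref{weak} for $a$ and $b$ give
\begin{equation}\label{difference}
\int_D(a-b)\nabla u_a\cdot\nabla v=\int_Db\nabla(u_b-u_a)\cdot\nabla v,\qquad v\in H^1_0(D).
\end{equation}
Since $qa=a-b$, we have
\begin{equation}\label{ratio}
\eta(q)\le\Lambda\e,\qquad|a-b|\le\Lambda|q|,\qquad|q|\le\Lambda/\lambda.
\end{equation}
If $a,b\in H^1(D)$, then also
\begin{equation}\label{gradq}
\|\nabla q\|\le\Lambda\lambda^{-2}(\|\nabla a\|+\|\nabla b\|).
\end{equation}

\begin{corollary}\label{c:sixth}
The estimate \eqref{old1} holds, with $C$ depending only on $D,\lambda,\Lambda,c_f$.
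\end{corollary}

\begin{Proof}
Since $D$ is Lipschitz, $|S_\rho|\le C_D\rho$. Hence \eqref{basic}, \eqref{ratio} and \eqref{gradq} yield
$$
\|a-b\|^2\le C\big(\rho+(\|\nabla a\|+\|\nabla b\|)\,\e+\rho^{-2}\e^2\big),\qquad\rho>0.
$$
If $\e\le1$, we let $\rho$ decrease to $\e^{2/3}$ and use $\e\le\e^{2/3}\le\e^{1/3}$. If $\e>1$, we use \eqref{trivial}.
\end{Proof}

\section{Improvement of Corollary \ref{c:sixth}}\label{s:improve}

\subsection{An upper bound}

The last proof already gives the exponent $1/3$. To reach $1/2$, we estimate the integral over the strip by a standard trace inequality, whose proof we recall. Its case $q=1$ is the bound on $|S_\rho|$ used above.

\begin{lemma}\label{l:strip}
For all $q\in H^1(D)$ and $\rho>0$, we have $\int_{S_\rho}q^2\le C_D\,\rho\,\|q\|\,\|q\|_{H^1(D)}$.
\end{lemma}

\begin{Proof}
Cover $\partial D$ by finitely many open sets which, in suitable orthonormal coordinates, have the form $U=\{(y,\varphi(y)+t):y\in V,\ |t|<h\}$, where $\varphi$ is $L$-Lipschitz and $U\cap D$ corresponds to $t>0$. Choose $\rho_0>0$ so that each ball of radius $\rho_0$ centered on $\partial D$ lies in one of these sets. For $\rho>\rho_0$, the lemma holds with the constant $1/\rho_0$.

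For $\rho\le\rho_0$, each point of $S_\rho$ lies in one of the sets $U$ together with a nearest boundary point, and therefore has $t<(1+L)\rho$ there. For a.e.\ $y\in V$, the fundamental theorem of calculus on the segment above $y$ gives
$$
\sup_{0<t<h}q^2\le\int_0^h\big(h^{-1}q^2+2|q||\nabla q|\big)\,dt.
$$
We multiply by $(1+L)\rho$, integrate over $y\in V$, sum over the sets $U$, and apply the Cauchy--Schwarz inequality.
\end{Proof}

\begin{theorem}\label{t:interp}
For all $a\in\cA$ and $q\in H^1(D)\cap L_\infty(D)$,
\begin{equation}\label{interp}
\|q\|^2\le C\,\|q\|_{H^1(D)}\,\eta(q).
\end{equation}
\end{theorem}

\begin{Proof}
By Lemma \ref{l:strip}, $K\int_{S_\rho}q^2\le\frac{c_f}2\|q\|^2+C\rho^2\|q\|_{H^1(D)}^2$. Thus \eqref{basic} gives
$$
\|q\|^2\le C\big(\rho\|q\|_{H^1(D)}+\rho^{-1}\eta(q)\big)^2,
$$
and \eqref{interp} follows by taking the infimum over $\rho>0$.
\end{Proof}

Part (i) of Theorem \ref{main} follows from \eqref{interp} with $q=1-b/a$, in view of \eqref{ratio} and \eqref{gradq}.

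\subsection{A lower bound}

The exponent in \eqref{new1} cannot be increased. As in the univariate example of \cite[\S6.2]{BCDPW}, we perturb the coefficient where $\nabla u_a$ vanishes. Let $D=\{1<|x|<2\}$, $f=1$ and $a=\lambda$. Then $u_a$ is smooth and radial, and attains its maximum on a sphere $\Sigma\subset D$, so that $|\nabla u_a(x)|\le C\dist(x,\Sigma)$. For small $h>0$, the coefficient
$$
b(x):=\lambda+h^{-1/2}\big(h-\dist(x,\Sigma)\big)_+
$$
belongs to $\cA$ and satisfies $\|\nabla b\|\le C$ and $C^{-1}h\le\|a-b\|\le Ch$. Taking $v=u_b-u_a$ in \eqref{difference}, we find
$$
\lambda\|u_a-u_b\|_{H^1_0(D)}\le\|(a-b)\nabla u_a\|\le Ch^2.
$$
If \eqref{new1} held with an exponent $\alpha>1/2$, then $h^{1-2\alpha}$ would stay bounded as $h\to0$, which is false.

\section{Finer estimates for rougher coefficients}\label{s:finer}

\subsection{Coefficients in $H^s(D)$}

Theorem \ref{t:interp} requires no smoothness of $a$. We can therefore smooth $q$ alone and keep the equation fixed, so that no auxiliary boundary value problems arise. For $0<s<1$, we use the norm
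$$
\|q\|_{H^s(D)}^2:=\|q\|^2+\int_D\int_D\frac{|q(x)-q(y)|^2}{|x-y|^{d+2s}}\,dy\,dx
$$
and the usual smoothing estimate.

\begin{lemma}\label{l:smooth}
Let $0<s<1$, $q\in H^s(D)\cap L_\infty(D)$ and $t>0$. There is $q_t\in H^1(D)$ with $\|q_t\|_{L_\infty(D)}\le\|q\|_{L_\infty(D)}$ and
$$
\|q-q_t\|+t\|q_t\|_{H^1(D)}\le C_D\,t^s\|q\|_{H^s(D)}.
$$
\end{lemma}

\begin{Proof}
For $t\ge1$, take $q_t=0$. For $t<1$, let $q_t(x):=\int_Dk(x,y)q(y)\,dy$, where
$$
k(x,y):=\frac{(t-|x-y|)_+}{m(x)},\qquad m(x):=\int_D(t-|x-z|)_+\,dz.
$$
We have $|\nabla m|\le C_Dt^d$ and, since $D$ is Lipschitz, $m\ge t^{d+1}/C_D$ on $D$. Hence $k+t|\nabla_xk|\le C_Dt^{-d}$. As $\int_Dk\,dy=1$ and $\int_D\nabla_xk\,dy=0$, the quantity $|q(x)-q_t(x)|+t|\nabla q_t(x)|$ is at most
$$
C_Dt^{-d}\int_{D\cap B(x,t)}|q(x)-q(y)|\,dy\le C_Dt^s\Big(\int_D\frac{|q(x)-q(y)|^2}{|x-y|^{d+2s}}\,dy\Big)^{1/2}.
$$
We take $L_2(D)$ norms and note that $t\|q_t\|\le t^s\|q\|+\|q-q_t\|$.
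\end{Proof}

\noindent{\bf Proof of Theorem \ref{main}(ii):}
Here $C$ may also depend on $M$. By part (i) and \eqref{trivial}, we may assume that $s<1$ and $\e=\|u_a-u_b\|_{H^1_0(D)}<1$. The function $q=1-b/a$ satisfies $|q|\le(a+b)/\lambda$ and
$$
|q(x)-q(y)|\le\Lambda\lambda^{-2}\big(|a(x)-a(y)|+|b(x)-b(y)|\big),
$$
so that $\|q\|_{H^s(D)}\le CN_s$. Let $\e^{1/\theta}<\tau\le1$ and define $t$ by $N_st^s=\tau$. Lemma \ref{l:smooth} gives
$$
\|q-q_t\|\le C\tau,\qquad\|q_t\|_{H^1(D)}\le CN_s^{1/s}\tau^{-\frac{1-s}s},\qquad|q-q_t|\le2\Lambda/\lambda.
$$
The first and third bounds imply $\|q-q_t\|_{L_{2/\theta}(D)}\le C\tau^\theta$. By \eqref{ratio} and H\"older's inequality,
$$
\eta(q_t)\le\eta(q)+\Lambda\|(q-q_t)\nabla u_a\|\le\Lambda\e+\Lambda M\|q-q_t\|_{L_{2/\theta}(D)}\le C\tau^\theta.
$$
We now apply Theorem \ref{t:interp} to $q_t$ and obtain
$$
\|q\|^2\le2\|q-q_t\|^2+2\|q_t\|^2\le C\tau^2+CN_s^{1/s}\tau^{\theta-\frac{1-s}s}\le C\big(1+N_s^{1/s}\big)\tau^{\theta-\frac{1-s}s}.
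$$
Since $|a-b|\le\Lambda|q|$ and $\theta>\frac{1-s}s$, letting $\tau$ decrease to $\e^{1/\theta}$ proves \eqref{new2}.
\hfill$\Box$

\subsection{The condition on the gradient}

The proof of Theorem \ref{main} is now complete. As in \cite[\S4.2]{BCDPW}, the hypothesis on $\nabla u_a$ in part (ii) can be verified by quoting known gradient estimates. In this subsection, $f\in L_\infty(D)$.

\begin{result}[see \cite{M,BDN}]\label{r:meyers}
There is $P>2$, depending on $D,\lambda,\Lambda$, such that
$$
\|\nabla u_a\|_{L_p(D)}\le C\|f\|_{L_\infty(D)},\qquad a\in\cA,\quad2\le p<P,
$$
where $C$ depends only on $D,\lambda,\Lambda,p$.
\end{result}

\begin{result}[see \cite{AQ}]\label{r:vmo}
If $D$ is a $C^1$ domain and $a\in\cA\cap{\rm VMO}$, the same estimate holds with $P=\infty$, and $C$ depends in addition on the VMO modulus of $a$.
\end{result}

\begin{corollary}
In the setting of either result, let $\theta^*:=1-2/P$, and let $a,b\in\cA\cap H^s(D)$ with $\frac1{1+\theta^*}<s\le1$. Then
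$$
\|a-b\|\le C\big(1+N_s^{1/s}\big)^{1/2}\|u_a-u_b\|_{H^1_0(D)}^\alpha,\qquad0<\alpha<\frac12-\frac{1-s}{2s\theta^*},
$$
where $C$ depends on $D,\lambda,\Lambda,f,s,\alpha$ and, for Result \ref{r:vmo}, on the VMO modulus of $a$.
\end{corollary}

\begin{Proof}
Choose $0<\theta<\theta^*$ with $\frac12-\frac{1-s}{2s\theta}\ge\alpha$. Then $\theta>\frac{1-s}s$ and $\frac2{1-\theta}<P$, so \eqref{new2} applies. It gives the claim when $\|u_a-u_b\|_{H^1_0(D)}\le1$, and \eqref{trivial} gives it otherwise.
\end{Proof}

Taking cube roots recovers the estimates of \cite[Corollaries 4.4 and 4.5]{BCDPW}, on the same ranges $s>\frac12$ and $s>\frac P{2(P-1)}$.

\end{document}
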